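\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{float}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tH}{{\tt h}}
\newcommand{\tV}{{\tt v}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sN}{{\sf N}}
\newcommand{\sS}{{\sf S}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bff}{\bm{f}}
\newcommand{\wt}{\widetilde}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\MC}{\sf MC}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the product formula for\\ magnitude homology and homotopy type of metric fibrations}
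\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of the theorem of Asao, Tajima and Yoshinaga that the magnitude chain complex and the magnitude homotopy type of a metric fibration split into those of the fiber and the base. The proof applies one explicit deformation retraction twice. It also gives a stronger statement: the whole nerve of the total space, filtered by length, is equivalent to that of the product of the fiber and the base.
\end{abstract}

\section{Introduction}

Leinster introduced {\it metric fibrations} and proved that, for finite metric spaces, magnitude is multiplicative on them (\cite{L} Theorem 2.3.11). A metric fibration need not be a product, and the possible twistings were classified by Asao (\cite{A2}). Asao, Tajima and Yoshinaga (\cite{ATY}) showed that the twisting is invisible even to magnitude homology and to the magnitude homotopy type. In this article, we give a simpler proof of their two theorems, which read as follows. No finiteness is assumed.

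\begin{thm}[Corollary \ref{chain}]\label{thmA}
For a metric fibration $\pi : E \too B$ with fiber $F$ and for every $\ell \geq 0$, there is a chain homotopy equivalence of magnitude chain complexes
\[
\MC^\ell_\ast(E) \simeq \bigoplus_{\ell_\tV + \ell_\tH = \ell} \MC^{\ell_\tV}_\ast(F) \otimes \MC^{\ell_\tH}_\ast(B).
\]
\end{thm}

\begin{thm}[Corollary \ref{space}]\label{thmB}
In the same situation, there are pointed homotopy equivalences
\[
|\sM^\ell_\bullet(E)| \simeq |\sM^\ell_\bullet(F \times B)| \simeq \bigvee_{\ell_\tV + \ell_\tH = \ell} |\sM^{\ell_\tV}_\bullet(F)| \wedge |\sM^{\ell_\tH}_\bullet(B)|,
\]
where $\sM^\ell_\bullet$ is the pointed simplicial set of Hepworth and Willerton (\cite{HW}).
\end{thm}

The proof in \cite{ATY} sorts the steps of a tuple into three types, determines how the types combine under the boundary map, and contracts a subcomplex by algebraic Morse theory. A second argument, with $\Delta$-sets and a fundamental group computation, carries this over to spaces. The wedge formula then comes from the K\"unneth theorem of \cite{TY} and a comparison of two models of the magnitude homotopy type.

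We need none of these steps, because we pass to tuples of length exactly $\ell$ only at the end. Until then we work with the simplicial sets $\sN^{\leq \ell}_\bullet$ and $\sN^{<\ell}_\bullet$ of tuples of length $\leq \ell$ and $< \ell$, whose quotient is $\sM^\ell_\bullet$. There a face map just deletes an entry, so there are no cases to distinguish. Both theorems follow from the next statement, which is not in \cite{ATY}.

\begin{thm}[Proposition \ref{key}]\label{thmC}
In the same situation, there are zigzags of weak equivalences
\[
\sN^{\leq \ell}_\bullet(E) \simeq \sN^{\leq \ell}_\bullet(F \times B), \qquad \sN^{< \ell}_\bullet(E) \simeq \sN^{< \ell}_\bullet(F \times B),
\]
which commute with all the inclusions given by relaxing the bound on the length.
\end{thm}

The idea is to consider a tuple $\bx = (x_0, \dots, x_p)$ in $E$ followed by a tuple $\bb = (b_0, \dots, b_q)$ in $B$, and to bound the total length of the route in Figure \ref{fig}. If $\bx$ is fixed, then $\bb$ can be contracted to the point $\pi x_p$, which leaves the nerve of $E$. If $\bb$ is fixed, then $\bx$ can be pushed into the fiber over $b_0$. Both deformations are instances of Lemma \ref{retract}. Finally, a single $1$-Lipschitz map $E \too F$ identifies all the fibers with $F$ at once, so the second deformation leaves the nerve of the untwisted product.

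\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(8,0) node[right] {$B$};
\foreach \t in {0.7,1.7,2.7,4.5} \draw[dotted] (\t,0)--(\t,2.4);
\draw[very thick] (0.7,0.9)--(1.7,1.9)--(2.7,1.3);
\draw[very thick,dashed] (2.7,1.3)--(4.5,1.3);
\draw[very thick] (4.5,0)--(7.2,0);
\fill (0.7,0.9) circle (2pt) node[left] {$x_0$};
\fill (1.7,1.9) circle (2pt);
\fill (2.7,1.3) circle (2pt) node[above right] {$x_p$};
\draw (2.7,0) node[below] {$\pi x_p$};
\draw (4.5,2.2) node[right] {$\pi^{-1}b_0$};
\fill (4.5,0) circle (2pt) node[below] {$b_0$};
\fill (5.9,0) circle (2pt);
\fill (7.2,0) circle (2pt) node[below] {$b_q$};
\end{tikzpicture}
\caption{The length of the dashed segment is both the distance from $x_p$ to $\pi^{-1}b_0$ in $E$ and the distance from $b_0$ to $\pi x_p$ in $B$.}
\label{fig}
\end{figure}

This construction is a metric version of the bisimplicial set in Quillen's proof of his Theorem A, and Lemma \ref{retract} corresponds to his comparison of a fiber with a comma category (\cite{Q} Section 1). The map $E \too F$ plays the same role as the global classes in the Leray--Hirsch theorem. Homotopies that insert a nearest point into a tuple already appear in the proofs of excision for magnitude homology (\cite{HW} Section 9, \cite{BK}).

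Section \ref{nerve} proves Theorem \ref{thmC}, and Section \ref{split} deduces Theorems \ref{thmA} and \ref{thmB}. We prove every fact about metric spaces that these theorems need. We quote only textbook homotopy theory, namely Whitehead's theorem and Propositions \ref{diagonal} and \ref{standard}.

\section{Equivalence at nerve level}\label{nerve}

\subsection{filtered nerve}

For a tuple $\bx = (x_0, \dots, x_n)$ in a metric space, we put $L(\bx) = \sum_{i=0}^{n-1} d(x_i, x_{i+1})$. Deleting an entry does not increase $L$, and repeating an entry does not change it. A product of metric spaces carries the sum of the two metrics. By a {\it ray} we mean a set $I = (-\infty, \ell]$ or $(-\infty, \ell)$ with $\ell \in \R$. Its translates $I - r$ are again rays.

\begin{df}[cf.\ \cite{HW}, \cite{LS}, \cite{O}]
Let $X$ be a metric space.
\begin{enumerate}
\item For a ray $I$, the simplicial set $\sN^I_\bullet(X)$ is given by
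\[
\sN^I_n(X) = \{\bx \in X^{n+1} \mid L(\bx) \in I\}.
\]
Its faces delete an entry and its degeneracies repeat one. We write $\sN^{\leq \ell}_\bullet$ and $\sN^{<\ell}_\bullet$ for the two kinds of rays.
\item For $\ell \geq 0$, we put $\sM^\ell_\bullet(X) = \sN^{\leq \ell}_\bullet(X)/\sN^{<\ell}_\bullet(X)$, where the quotient by the empty set adds a base point. Its realization is the {\it magnitude homotopy type}.
\item The {\it magnitude chain complex} $\MC^\ell_\ast(X)$ is the reduced normalized chain complex $\wt{C}_\ast(\sM^\ell_\bullet(X))$. Thus it is free on the tuples of length $\ell$ with $x_i \neq x_{i+1}$ for all $i$, and its differential is the alternating sum of the deletions that preserve the length.
\end{enumerate}
\end{df}

A simplicial map is a {\it weak equivalence} if its realization is a weak homotopy equivalence. By Whitehead's theorem, the realization is then a homotopy equivalence, and a pointed one if the map is pointed.

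\subsection{gated subsets and metric fibrations}

\begin{df}
\begin{enumerate}
\item A subset $A$ of a metric space $X$ is {\it gated} (\cite{DS}) if there is a map $g : X \too A$, called the {\it gate map}, such that
\begin{equation}\label{gate}
d(x, a) = d(x, gx) + d(gx, a) \qquad (x \in X,\ a \in A).
\end{equation}
Then $gx$ is the unique point of $A$ nearest to $x$. In particular, $d(x, gx) = d(x, A)$ and $g$ fixes $A$ pointwise. Every one-point subset is gated.
\item A map $\pi : E \too B$ of metric spaces is a {\it metric fibration} if each fiber $F_b = \pi^{-1}b$ is gated and $d(x, F_b) = d(\pi x, b)$ for all $x \in E$ and $b \in B$. We denote the gate map of $F_b$ by $g_b : E \too F_b$.
\end{enumerate}
\end{df}

This is the definition in \cite{ATY}, where $g_b x$ is written $x^b$. The Lipschitz condition imposed there is automatic, since $d(\pi x, \pi y) = d(x, F_{\pi y}) \leq d(x, y)$. The next lemma is known (\cite{DS}, \cite{L} Lemma 2.3.10).

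\begin{lem}\label{short}
Let $\pi : E \too B$ be a metric fibration and $o \in B$. Then $g_o : E \too F_o$ is $1$-Lipschitz, and it restricts to a bijective isometry $F_b \too F_o$ for every $b \in B$.
\end{lem}

\begin{proof}
Any gate map $g$ satisfies
\[
d(x, gx) + d(gx, gy) = d(x, gy) \leq d(x, y) + d(y, gy).
\]
Adding the same inequality with $x$ and $y$ exchanged gives $d(gx, gy) \leq d(x, y)$. For $x \in F_b$, we have $d(g_o x, x) = d(o, b) = d(g_o x, F_b)$, so $g_b g_o x = x$. By symmetry, $g_o|_{F_b}$ and $g_b|_{F_o}$ are mutually inverse. Both are $1$-Lipschitz, hence isometries.
\end{proof}

\subsection{a deformation retraction}

\begin{df}
Let $A \subset X$ be gated and let $I$ be a ray. We put
\[
L_A(x_0, \dots, x_n) = L(x_0, \dots, x_n) + d(x_n, A), \qquad \sN^I_n(X; A) = \{\bx \in X^{n+1} \mid L_A(\bx) \in I\}.
\]
\end{df}

Since $d(x_{n-1}, A) \leq d(x_{n-1}, x_n) + d(x_n, A)$, deleting an entry does not increase $L_A$ either. Hence $\sN^I_\bullet(X; A)$ is a simplicial set, and it contains $\sN^I_\bullet(A)$.

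\begin{lem}\label{retract}
The inclusion $\sN^I_\bullet(A) \too \sN^I_\bullet(X; A)$ is a weak equivalence.
\end{lem}

\begin{proof}
For $\bx = (x_0, \dots, x_n)$ and $0 \leq k \leq n+1$, put
\[
h_k \bx = (x_0, \dots, x_{k-1}, gx_k, \dots, gx_n).
\]
For $k \leq n$, the tuple $\by = (x_0, \dots, x_k, gx_k, \dots, gx_n)$ is obtained from $h_{k+1}\bx$ by inserting $gx_k$. This insertion does not change $L_A$, by \eqref{gate} with $x = x_k$ and $a = gx_{k+1}$ if $k < n$, and by $d(x_n, gx_n) = d(x_n, A)$ if $k = n$. Deleting $x_k$ from $\by$ gives $h_k \bx$. Therefore
\[
L_A(h_0 \bx) \leq L_A(h_1 \bx) \leq \dots \leq L_A(h_{n+1}\bx) = L_A(\bx).
\]
An $n$-simplex of $\Delta^1$ is a sequence $\varepsilon_0 \leq \dots \leq \varepsilon_n$ in $\{0, 1\}$. With $g^0 = {\rm id}$ and $g^1 = g$, the inequalities show that
\[
\sN^I_\bullet(X; A) \times \Delta^1 \too \sN^I_\bullet(X; A)\ ;\ (\bx, \varepsilon) \mapsto (g^{\varepsilon_0}x_0, \dots, g^{\varepsilon_n}x_n)
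\]
is well defined. It is simplicial because it acts entry by entry. It is a homotopy from the identity to a map into $\sN^I_\bullet(A)$, and it is constant on $\sN^I_\bullet(A)$. So it is a deformation retraction.
\end{proof}

\subsection{a bisimplicial set $\sS^I_{\bullet\bullet}$}

The diagonal of a bisimplicial set $K_{\bullet\bullet}$ is the simplicial set $(\diag K)_n = K_{n,n}$. We recall the following standard fact. By symmetry, it also holds with the two indices exchanged.

\begin{prop}[\cite{GJ} Chapter IV, Proposition 1.7]\label{diagonal}
Let $K_{\bullet\bullet} \too K'_{\bullet\bullet}$ be a map of bisimplicial sets. If $K_{p, \bullet} \too K'_{p, \bullet}$ is a weak equivalence for every $p$, then so is $\diag K \too \diag K'$.
\end{prop}

From now on, $\pi : E \too B$ is a metric fibration, $o \in B$ is a fixed point, and $F = F_o$.

\begin{df}
For $\bx \in E^{p+1}$ and $\bb \in B^{q+1}$, we put $W(\bx, \bb) = L(\bx) + d(\pi x_p, b_0) + L(\bb)$. For a ray $I$, we define
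\[
\sS^I_{p, q} = \{(\bx, \bb) \in E^{p+1} \times B^{q+1} \mid W(\bx, \bb) \in I\}.
\]
\end{df}

We can read $W$ in two ways:
\begin{align}
W(\bx, \bb) &= L(\bx) + L_{\{\pi x_p\}}(b_q, \dots, b_0), \label{first}\\
W(\bx, \bb) &= L_{F_{b_0}}(\bx) + L(\bb). \label{second}
\end{align}
So deleting or repeating an entry of $\bb$ or of $\bx$ does not increase $W$, and these operations make $\sS^I_{\bullet\bullet}$ a bisimplicial set.

\begin{prop}\label{key}
For every ray $I$, the maps
\[
\sN^I_\bullet(E) \xleftarrow{\ \alpha\ } \diag \sS^I \xrightarrow{\ \beta\ } \sN^I_\bullet(F \times B)
\]
given by $\alpha(\bx, \bb) = \bx$ and $\beta(\bx, \bb) = ((g_o x_0, b_0), \dots, (g_o x_n, b_n))$ are weak equivalences. They commute with the inclusions induced by $I \subset I'$.
\end{prop}

\begin{proof}
The last claim holds because the formulas do not involve $I$.

The map $\alpha$ is the diagonal of the projection $\sS^I_{p, q} \too \sN^I_p(E)$, whose target we regard as constant in $q$. Fix $p$, so that the target is discrete. By \eqref{first}, the preimage of $\bx \in \sN^I_p(E)$ is $\sN^{I - L(\bx)}_\bullet(B; \{\pi x_p\})$ with all tuples written backwards, and this reversal does not change the realization. By Lemma \ref{retract}, it has the homotopy type of $\sN^{I - L(\bx)}_\bullet(\{\pi x_p\})$, which is a point since $0 \in I - L(\bx)$. Hence $\alpha$ is a weak equivalence by Proposition \ref{diagonal}.

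The map $\beta$ is the diagonal of the bisimplicial map
\[
\sS^I_{p, q} \too \{(\bff, \bb) \in F^{p+1} \times B^{q+1} \mid L(\bff) + L(\bb) \in I\}\ ;\ (\bx, \bb) \mapsto (g_o \bx, \bb),
\]
where $g_o$ is applied to each entry. This is well defined because $L(g_o \bx) \leq L(\bx)$ by Lemma \ref{short}. Fix $q$. By \eqref{second}, the map is then the disjoint union, over $\bb \in B^{q+1}$, of the second arrows in
\[
\sN^{I - L(\bb)}_\bullet(F_{b_0}) \hookrightarrow \sN^{I - L(\bb)}_\bullet(E; F_{b_0}) \xrightarrow{\ g_o\ } \sN^{I - L(\bb)}_\bullet(F).
\]
The first arrow is a weak equivalence by Lemma \ref{retract}, and the composite is an isomorphism by Lemma \ref{short}. Hence the second arrow is a weak equivalence, and so is $\beta$ by Proposition \ref{diagonal}.
\end{proof}

\begin{rem}
The bijection $(g_o, \pi) : E \too F \times B$ cannot replace the zigzag, since it need not be $1$-Lipschitz. For example, the graph $K_{3,3}$ is a metric fibration over $K_3$ whose fibers form a perfect matching. It has as many edges as $K_2 \times K_3$ but no triangle, so there is no $1$-Lipschitz bijection between the two. The point of $\sS^I$ is that the $F$-coordinate and the $B$-coordinate of $\beta$ are bounded by different summands of $W$.
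\end{rem}

\section{Splitting of magnitude homotopy type and homology}\label{split}

\subsection{magnitude homotopy type}

We recall two more standard facts, the gluing lemma (\cite{GJ} Chapter II, Section 8) and the Eilenberg--Zilber theorem (\cite{M} Chapter VIII, Section 8). The pointed form of the latter follows from the usual one by naturality of the maps and homotopies.

\begin{prop}\label{standard}
\begin{enumerate}
\item Let $(K, K_0) \too (K', K'_0)$ be a map of pairs of simplicial sets. If $K \too K'$ and its restriction $K_0 \too K'_0$ are weak equivalences, then so is $K/K_0 \too K'/K'_0$.
\item For pointed simplicial sets $K$ and $K'$, there is a chain homotopy equivalence $\wt{C}_\ast(K \wedge K') \simeq \wt{C}_\ast(K) \otimes \wt{C}_\ast(K')$.
\end{enumerate}
\end{prop}

As usual, products of CW complexes carry the CW topology, so that realization preserves smash products as well as wedges.

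\begin{cor}\label{space}
For every $\ell \geq 0$, we have a pointed homotopy equivalence and a homeomorphism
\[
|\sM^\ell_\bullet(E)| \simeq |\sM^\ell_\bullet(F \times B)| \cong \bigvee_{\ell_\tV + \ell_\tH = \ell} |\sM^{\ell_\tV}_\bullet(F)| \wedge |\sM^{\ell_\tH}_\bullet(B)|.
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{key} to $(-\infty, \ell]$ and to $(-\infty, \ell)$. By Proposition \ref{standard} (1), we obtain pointed weak equivalences
\begin{equation}\label{zigzag}
\sM^\ell_\bullet(E) \longleftarrow \diag \sS^{\leq \ell}/\diag \sS^{<\ell} \too \sM^\ell_\bullet(F \times B).
\end{equation}
Next, as in \cite{HW} Section 8, there is an isomorphism of pointed simplicial sets
\begin{equation}\label{smash}
\sM^\ell_\bullet(F \times B) \cong \bigvee_{\ell_\tV + \ell_\tH = \ell} \sM^{\ell_\tV}_\bullet(F) \wedge \sM^{\ell_\tH}_\bullet(B).
\end{equation}
Indeed, on either side the $n$-simplices other than the base point are the pairs $(\bff, \bb) \in F^{n+1} \times B^{n+1}$ with $L(\bff) + L(\bb) = \ell$, and the degeneracies agree. A deletion increases neither $L(\bff)$ nor $L(\bb)$, so it preserves their sum exactly when it preserves both. Thus the faces agree too. Now take the realizations of \eqref{zigzag} and \eqref{smash}.
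\end{proof}

\subsection{magnitude homology}

\begin{cor}\label{chain}
For every $\ell \geq 0$, we have chain homotopy equivalences
\[
\MC^\ell_\ast(E) \simeq \MC^\ell_\ast(F \times B) \simeq \bigoplus_{\ell_\tV + \ell_\tH = \ell} \MC^{\ell_\tV}_\ast(F) \otimes \MC^{\ell_\tH}_\ast(B).
\]
\end{cor}

\begin{proof}
Applying $\wt{C}_\ast$ to \eqref{zigzag} gives quasi-isomorphisms between nonnegatively graded complexes of free abelian groups, and such maps are chain homotopy equivalences. For the second equivalence, apply $\wt{C}_\ast$ to \eqref{smash}, which turns the wedge into a direct sum, and use Proposition \ref{standard} (2).
\end{proof}

\begin{rem}
Proposition \ref{key} also applies to invariants that mix different lengths.
\begin{enumerate}
\item The {\it blurred magnitude homology} of $X$ is the persistence module $\ell \mapsto H_\ast(\sN^{\leq \ell}_\bullet(X))$ (\cite{O}). By Proposition \ref{key}, those of $E$ and $F \times B$ are isomorphic.
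\item Let $E$ and $B$ be connected graphs with their path metrics. Then $\alpha$ and $\beta$ induce maps of chain complexes filtered by the integers, and by \eqref{zigzag} these are isomorphisms on the first pages of the associated spectral sequences. So the {\it magnitude-path spectral sequences} (\cite{HR}) of $E$ and $F \times B$ are isomorphic from the first page on. In particular, the two graphs have isomorphic path homology, which lies on the second page (\cite{A1}).
\end{enumerate}
\end{rem}

\end{document}
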